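\documentclass[preprint,prl,aps]{revtex4}
\usepackage{bm,amsmath}

\begin{document}

\title{Reversed anisotropy of the spin-galvanic effect due to spin-flip scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The spin-galvanic tensor due to spin-flip scattering in (001)-grown quantum wells is derived at leading order in spin-orbit coupling, for spin-independent disorder, phonon scattering and electron-electron interaction of any strength. The spin-flip field is static and statistically independent of the scalar potential. Bulk and structural inversion asymmetries are usually assumed to enter this tensor with equal weights. We show that the weights are in the ratio $-\nu/2$ to $3-\nu$, where $\nu$ is the mean logarithmic slope of a single response function. For weak scattering with a decreasing form factor and a range below the mean free path, $1\le\nu\le2$. The larger current then flows along the $\langle110\rangle$ axis with the \emph{smaller} spin splitting. For short-range spin-flip scatterers the ratio of the two currents is exactly the inverse of the accepted one. The result is applied to optical orientation by inter-subband absorption.
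\end{abstract}

\maketitle

The conversion of electron spin into an electric signal is one of the basic tasks of spintronics. In a gyrotropic quantum well (QW) it takes place without bias or magnetic contacts, because a uniform spin polarization drives a current while it relaxes~\cite{ILP,Nature}. Ganichev \emph{et al.}~\cite{source} reported this spin-galvanic effect under purely optical inter-subband excitation and attributed it to Elliott-Yafet spin-flip scattering. They estimated the current from a golden-rule sum over transitions between two shifted parabolas, and took it to be proportional to the spin splitting along the direction of flow. This estimate has remained in use~\cite{review}. The same proportionality underlies the photocurrent measurement of the ratio of the Rashba and Dresselhaus constants~\cite{PRL04}.

Later work made the theory quantitative in several other cases. The current due to D'yakonov-Perel' precession is described by spin diffusion equations~\cite{Shen,Gorini}. Golub and Ivchenko~\cite{GI} solved the reciprocal spin-flip problem in symmetric (110) QWs, where all band states share one spin axis. Gorini \emph{et al.}~\cite{Gorini} found the Elliott-Yafet term for a different amplitude, $\sigma_z(\bm k\times\bm k')_z$, with weak white-noise disorder. Interference of spin-dependent and scalar scattering was treated in Refs.~\cite{Golub,Huang}. Here we solve the problem posed in Ref.~\cite{source}, in which the spin axes of the band and of the scatterers both depend on the wave vector. We allow any ratio of the two asymmetries and any form factor, and the general result requires no kinetic equation. The spin-flip coefficients of Ref.~\cite{Gorini} and, for thermalized spins, of Ref.~\cite{GI} follow as special cases.

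We consider the subband $e1$ of a QW grown along $z\parallel[001]$, with $x\parallel[1\bar10]$ and $y\parallel[110]$. The Hamiltonian is
\begin{equation}
H=\sum_{\rm electrons}\Big[\frac{\hbar^2k^2}{2m^*}
+\beta_{xy}\sigma_xk_y+\beta_{yx}\sigma_yk_x
+\{v(\bm r),\,\sigma_xk_y-\sigma_yk_x\}\Big]+U ,
\label{H}
\end{equation}
where $\beta_{xy}=\beta_{BIA}+\beta_{SIA}$, $\beta_{yx}=\beta_{BIA}-\beta_{SIA}$ and $\{X,Y\}=XY+YX$. The term containing $v$ is a random Rashba field~\cite{Sherman}. Its matrix element is the spin-flip amplitude of Ref.~\cite{source}, proportional to $\sigma_x(k_y+k_y')-\sigma_y(k_x+k_x')$. The random function $v$ is statistically homogeneous, isotropic and symmetric in sign, with correlator $\int w(q)e^{i\bm q\cdot\bm r}d^2q/(2\pi)^2$. The operator $U$ contains the scalar disorder, the Coulomb interaction, and the phonons with their coupling to the electron density. It depends on the electrons only through their positions.

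Two assumptions are made. First, $U$ is statistically invariant under translations, rotations and reflections of the plane and is independent of $v$. In the Born approximation independence holds even if the same impurities create both fields, provided they are distributed symmetrically about the QW plane. Second, spin relaxation is slow compared with momentum relaxation, energy relaxation and the passage of an electron through a correlation length of $v$. We take this to mean, as usual, that after transients the mean current is fixed by the mean spin density $\bm S$ and can be expanded in powers of the spin-orbit coupling. To first order in $\bm S$ the $C_{2v}$ symmetry then gives
\begin{equation}
j_x=Q_{xy}S_y ,\qquad j_y=Q_{yx}S_x .
\end{equation}
The leading terms of $Q$ are the precession term, of order $\beta^3$, and the spin-flip term, of order $\beta v^2$. Below, $Q$ denotes the spin-flip term. The precession term is added at the end.

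Our main result is
\begin{equation}
Q_{xy}=Q_0\Big[\frac\nu2\,\beta_{BIA}+(3-\nu)\,\beta_{SIA}\Big],\qquad
Q_{yx}=Q_0\Big[\frac\nu2\,\beta_{BIA}-(3-\nu)\,\beta_{SIA}\Big],
\label{main}
\end{equation}
with
\begin{equation}
Q_0=\frac{16m^{*3}}{\hbar^6}\int\frac{d^2q}{(2\pi)^2}\,w(q)\kappa(q),\qquad
\nu=-\frac{\int d^2q\;w(q)\,q\kappa'(q)}{\int d^2q\;w(q)\,\kappa(q)} .
\label{nu}
\end{equation}
The function $\kappa(q)$, defined in Eq.~(\ref{kappa}), is a property of the electron gas without spin-orbit coupling and contains all dependence on $U$, density and temperature. Equation~(\ref{main}) replaces the relations $Q_{xy}\propto\beta_{BIA}-\beta_{SIA}$ and $Q_{yx}\propto\beta_{BIA}+\beta_{SIA}$ of Ref.~\cite{source}. For short-range spin-flip scatterers $w$ is constant, and integration by parts gives $\nu=2$ for any $\kappa$ that decays faster than $q^{-2}$. In this case
\begin{equation}
Q_{xy}/Q_{yx}=\beta_{xy}/\beta_{yx}
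\label{white}
\end{equation}
whatever the spin-independent scattering, whereas the accepted ratio is $\beta_{yx}/\beta_{xy}$.

Two processes contribute to Eq.~(\ref{main}). The first is the known asymmetry of transitions between the shifted parabolas. It relies on the dependence of $w$ on the transferred wave vector and disappears for short-range scatterers. In the second, precession in the field $\beta_{xy}k_y$ converts $S_y$ into a flux of $S_z$ along $y$, and each subsequent spin flip displaces the electron along $x$. Such a combination of precession with a spin Hall effect is known for other scattering amplitudes~\cite{Korenev,Gorini}, and a random Rashba field is known to produce a spin Hall effect~\cite{Dugaev}. For the Hamiltonian (\ref{H}) the two processes are of the same order, and we shall see that one function $\kappa$ determines both.

To derive Eq.~(\ref{main}) we write the spin-orbit terms as a spin-dependent vector potential~\cite{gauge}. Up to a scalar potential quadratic in the coupling, the bracket in Eq.~(\ref{H}) equals $(\hbar^2/2m^*)\sum_m(k_m+\bm A_m\cdot\bm\sigma/2)^2$. Here $m=x,y$, and $\bm A_m=\bm a_m+\delta\bm A_m(\bm r)$ are vectors in spin space,
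\begin{equation}
\bm a_x=a_{yx}\hat{\bm y},\quad \bm a_y=a_{xy}\hat{\bm x},\qquad
\delta\bm A_x=-\frac{4m^*v}{\hbar^2}\hat{\bm y},\quad
\delta\bm A_y=\frac{4m^*v}{\hbar^2}\hat{\bm x},
\label{A}
\end{equation}
with $a_{lm}=2m^*\beta_{lm}/\hbar^2$. For the moment let $\bm A_m(\bm r)$ be arbitrary. We average over the scalar disorder at fixed $\bm A_m(\bm r)$ and regard the spatially averaged current as a functional of $\bm A_m$, linear in $\bm S$. It has three properties.

(a) It is unchanged by a common rotation of all $\bm A_m$ and $\bm S$ in spin space. It is also covariant under translations, rotations and reflections of the coordinates alone.

(b) It vanishes if all $\bm A_m(\bm r)$ are parallel to $\bm S$. The numbers of up and down electrons are then conserved separately, so the polarized state is an equilibrium state, and by Bloch's theorem it carries no mean current. By (a) there is no term of zeroth order in $\bm A$, and the first-order term involves only $\bm A_m\cdot\bm S$. The expansion therefore starts at second order. This is true in any scalar potential, so the quadratic scalar potential omitted above affects the current only in fourth order.

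(c) Through third order it is invariant under local spin rotations by a periodic angle $\bm\theta(\bm r)$ of first order and zero mean. Indeed, the substitution $\psi=\exp(-i\bm\theta\cdot\bm\sigma/2)\psi'$ for every electron preserves $U$ and the electric current, and replaces $\bm A_m$ by
\begin{equation}
\bm A_m'=\bm A_m-\partial_m\bm\theta-\bm\theta\times\bm A_m
+\tfrac12\,\bm\theta\times\partial_m\bm\theta+\dots
\label{gauge}
\end{equation}
The local spin density $\bm S+O(A)$ is rotated through the angle $-\bm\theta(\bm r)$, so its mean changes only in second order. Since the current starts at second order, this change matters only in fourth order.

These properties fix the form of the second-order term. By translation invariance it is a sum over pairs $\pm\bm q$ of Fourier components. The uniform component does not contribute, because a rotation of the coordinates by $\pi$ reverses both this component and the current. By (c), longitudinal components do not contribute either. Let $\hat{\bm q}=\bm q/q$ and $\bm t=\hat{\bm z}\times\hat{\bm q}$. For the transverse wave
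$\bm A_m=\sqrt2\,t_m(\bm n\cos\bm q\cdot\bm r+\bm n'\sin\bm q\cdot\bm r)$
the only spin invariant is $\bm S\cdot(\bm n\times\bm n')$, and the reflection $\bm t\to-\bm t$ forces the current to lie along $\bm q$. Hence
\begin{equation}
\bm j=2\kappa(q)\,\bm q\;\bm S\cdot(\bm n\times\bm n') ,
\label{kappa}
\end{equation}
which defines $\kappa$. In particular, take a right-handed spin frame with $\bm S=S\bm e_3$ and put $\bm h_{\bm q}=\bm e_1\cos\bm q\cdot\bm r+\bm e_2\sin\bm q\cdot\bm r$. The helix $\bm A_m=A_0t_m\bm h_{\bm q}$ drives the current $\kappa\,\bm q A_0^2S$.

Each Fourier component of the random field in Eq.~(\ref{A}) is a standing wave. With a suitable choice of origin it reads
\begin{equation}
\delta\bm A_m=\sqrt2\,(t_m\bm n+\hat q_m\bm u)\cos\bm q\cdot\bm r ,
\label{wave}
\end{equation}
and by Eq.~(\ref{kappa}) it gives no current in second order. We need the term linear in $\bm a_m$ and quadratic in $\delta\bm A_m$. This term is again additive over pairs $\pm\bm q$, so a single wave (\ref{wave}) suffices.

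We first remove the longitudinal part by choosing $\bm\theta=(\sqrt2/q)\,\bm u\sin\bm q\cdot\bm r$ in Eq.~(\ref{gauge}). This gives
\begin{equation}
\bm A_m'=\bm a_m+\sqrt2\,t_m\bm n\cos\bm q\cdot\bm r
-\frac{\sqrt2}{q}\,(\bm u\times\bm a_m)\sin\bm q\cdot\bm r+\dots
\label{Aprime}
\end{equation}
The omitted second-order terms are quadratic in $\bm n$ and $\bm u$. They could contribute to the required order only by pairing with $\bm a_m$ at zero wave vector, where the second-order coefficient vanishes. The omitted third-order terms could enter only through the first-order current, which is zero. The last displayed term has the transverse amplitude $\bm n'=-\bm u\times\bm a_t/q$, where $\bm a_t=\sum_mt_m\bm a_m$, and its contribution is given by Eq.~(\ref{kappa}).

It remains to find the third-order current due to the first two terms of Eq.~(\ref{Aprime}). By (a) it has the form
\[
j_i=\sum_m\big[\lambda_{im}\,n^2(\bm a_m\cdot\bm S)+\lambda'_{im}\,(\bm a_m\cdot\bm n)(\bm n\cdot\bm S)\big].
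\]
It vanishes by (b) when $\bm a_m$, $\bm n$ and $\bm S$ are parallel, so $\lambda'_{im}=-\lambda_{im}$. To find $\lambda_{im}$ we may choose $\bm a_m=b_m\bm e_3$, $\bm S=S\bm e_3$ and $\bm n=n\bm e_1$. The uniform potential is then removed exactly by the rotation $\bm\theta=(\bm b\cdot\bm r)\bm e_3$. Although this angle is not small, the rotation is about the polarization axis and leaves $S$ unchanged. The standing wave is the sum of two helices, $(n/\sqrt2)\,t_m(\bm h_{\bm q}+\bm h_{-\bm q})$, and the rotation shifts their wave vectors to $\pm\bm q-\bm b$. Their transverse amplitudes change only in order $b^2$. Equation~(\ref{kappa}) now yields
\[
\bm j=\tfrac12n^2S\,\big[\kappa(|\bm q-\bm b|)(\bm q-\bm b)-\kappa(|\bm q+\bm b|)(\bm q+\bm b)\big]+O(b^2),
\]
so that $\lambda_{im}=-\partial(\kappa q_i)/\partial q_m$. Adding the two contributions, we obtain for any uniform $\bm k$-linear splitting and any wave (\ref{wave})
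\begin{equation}
j_i=-\sum_m\frac{\partial(\kappa q_i)}{\partial q_m}\,(\bm n\times\bm a_m)\cdot(\bm n\times\bm S)
-2\kappa\,\hat q_i\;\bm S\cdot[\bm n\times(\bm u\times\bm a_t)] .
\label{general}
\end{equation}

For the component $v=\sqrt2\,v_{\bm q}\cos\bm q\cdot\bm r$, Eq.~(\ref{A}) gives $\bm n=\alpha\hat{\bm q}$ and $\bm u=-\alpha\bm t$ with $\alpha=4m^*v_{\bm q}/\hbar^2$. Take $\bm S\parallel y$ and write $\hat{\bm q}=(c,s)$, $\bm t=(-s,c)$. Then Eq.~(\ref{general}) becomes
\[
j_x=-\alpha^2S_y\,c^2\big[\kappa\,a_{yx}+q\kappa'\,(c^2a_{yx}-s^2a_{xy})-2\kappa\,(c^2a_{xy}-s^2a_{yx})\big].
\]
The angular averages of $c^2$, $c^4$ and $c^2s^2$ are $1/2$, $3/8$ and $1/8$. Therefore
\begin{equation}
j_x=\frac{m^*\alpha^2}{\hbar^2}\,S_y\Big[-\frac{q\kappa'}{2}\,\beta_{BIA}+(3\kappa+q\kappa')\,\beta_{SIA}\Big].
\end{equation}
Summation over the waves replaces $\sum v_{\bm q}^2$ by $\int w\,d^2q/(2\pi)^2$ and gives $Q_{xy}$ in Eq.~(\ref{main}). Interchanging $x$ and $y$ reverses $\beta_{SIA}$ and gives $Q_{yx}$. This completes the derivation.

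We next evaluate $\kappa$ for weak scattering and $q\ell\gg1$, where $\ell$ is the mean free path. The helix couples $|\bm k,\uparrow\rangle$ to $|\bm k+\bm q,\downarrow\rangle$ with the matrix element $\hbar^2A_0\,\bm k\cdot\bm t/2m^*$. An electron added to the state $\bm k$ produces the time-integrated current $e\tau_p(E)\hbar\bm k/m^*$, where $e$ is the electron charge. This relation defines $\tau_p(E)$ also when collisions are inelastic or occur between electrons. Each spin flip conserves energy and so contributes $e\tau_p\hbar\bm q/m^*$. The population difference of the two spins is proportional to $-\partial f/\partial E$, with $f$ the Fermi function, and sums to $2S$. The golden rule gives
\begin{equation}
\kappa(q)=\frac{\pi e\hbar^4}{m^{*3}}\big\langle\tau_p\,(\bm k\cdot\bm t)^2\,\delta(E_{\bm k+\bm q}-E_{\bm k})\big\rangle
=\frac{e\hbar^2}{m^{*2}q}\Big\langle\tau_p\sqrt{k^2-q^2/4}\Big\rangle .
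\label{golden}
\end{equation}
The brackets denote the average over $\bm k$ with weight $-\partial f/\partial E$, and the root is set to zero for $q>2k$. Put $q=2k\sin(\vartheta/2)$ and $w_N=\pi^{-1}\int_0^\pi w\cos N\vartheta\,d\vartheta$. At fixed energy $-q\kappa'/\kappa=1/\cos^2(\vartheta/2)$, so Eq.~(\ref{nu}) reduces to
\begin{equation}
Q_0=\frac{4em^*}{\hbar^4}\big\langle\tau_pk^2(w_0+w_1)\big\rangle,\qquad
\nu=\frac{2\langle\tau_pk^2w_0\rangle}{\langle\tau_pk^2(w_0+w_1)\rangle}.
\label{explicit}
\end{equation}
These expressions hold at any degree of degeneracy. One always has $w_1\le w_0$, and $w_1\ge0$ if $w$ does not increase with $q$. Then $1\le\nu\le2$, with $\nu=1$ for small-angle scattering. Both $\nu/2$ and $3-\nu$ are positive, so the larger coefficient belongs to the current along the axis of smaller splitting. If such currents were analyzed with equal weights, the inferred ratio $\beta_{SIA}/\beta_{BIA}$ would be the true one multiplied by $-2(3-\nu)/\nu$. This factor lies between $-4$ and $-1$.

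The restriction $q\ell\gg1$ can be lifted if the current relaxes with a single time $\tau_p$. Let the helix relax the spin at the rate $\gamma(q)A_0^2$. Each flip delivers the momentum $\hbar\bm q$, so $\kappa=e\hbar\tau_p\gamma/m^*$. The wave (\ref{wave}) relaxes the spin components normal to $\bm n$ at the rate $\gamma n^2$, which averages to $\gamma\alpha^2/2$ for an in-plane spin. Summing over the waves we find
\begin{equation}
Q_0=\frac{2e}{\hbar}\,\frac{\tau_p}{\tau_s'},
\label{Q0}
\end{equation}
where $\tau_s'$ is the in-plane Elliott-Yafet time. For a degenerate gas with isotropic elastic scattering and $q\ll k_F$, the rate is the time integral of the correlator of the precession frequency, which one collision destroys. With $\ell=v_F\tau_p$,
\[
\gamma=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{v_F^2\tau_p\sin^2\varphi}{1+q^2\ell^2\cos^2\varphi}
=\frac{v_F^2\tau_p}{1+\sqrt{1+q^2\ell^2}},\qquad
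-\frac{q\kappa'}{\kappa}=1-\frac{1}{\sqrt{1+q^2\ell^2}} .
\]
Thus $\nu$ falls from 1 to 0 as the range of $v$ grows beyond $\ell$. In that limit $\beta_{BIA}$ drops out of the spin-flip current, and $Q_{xy}=-Q_{yx}=3Q_0\beta_{SIA}$.

Two direct calculations for weak elastic scattering check these results without using the gauge argument. The first concerns $\beta_{xy}=0$, where $\sigma_y$ labels the bands and the golden rule of Ref.~\cite{source} is sufficient. The parabolas are shifted by $\mp\bm k_0$, with $\bm k_0=m^*\beta_{yx}\hat{\bm x}/\hbar^2$. A flip that changes the velocity by $\hbar\bm q/m^*$ has a probability proportional to $w(|\bm q+2\bm k_0|)P_y^2$, where $\bm P=\bm k+\bm k'$. Expanding in $k_0$ and integrating by parts gives
\[
Q_{xy}=\frac{3ek_0}{2\hbar^2}\Big\langle\tau_p\int_0^\pi\frac{d\vartheta}{\pi}\,P^2\,q\frac{dw}{dq}\Big\rangle
=-\frac{6em^*}{\hbar^4}\,\langle\tau_pk^2w_1\rangle\,\beta_{yx},
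\]
in agreement with Eqs.~(\ref{main}) and (\ref{explicit}). This current vanishes for constant $w$.

The second calculation gives the displacement current. Precession creates the distribution $S_z(\bm k)=2\beta_{xy}k_y\tau_pS_y(\bm k)/\hbar$. The amplitude for flipping a spin $s_z=\pm1/2$ is proportional to $P_x\pm iP_y$. The coordinate shift in a transition with amplitude $M$ is $-(\nabla_{\bm k}+\nabla_{\bm k'})\arg M$~\cite{shift}, which here equals $\mp2\hat{\bm z}\times\bm P/P^2$. Multiplying by the rate $m^*wP^2/\hbar^3$ and averaging over the final direction, we obtain the velocity $\mp(2m^*/\hbar^3)(w_0+w_1)\,\hat{\bm z}\times\bm k$. Hence
\[
j_x=\frac{4em^*}{\hbar^3}\sum_{\bm k}(w_0+w_1)\,k_yS_z(\bm k)=Q_0\beta_{xy}S_y .
\]
For constant $w$ this is the whole of Eq.~(\ref{main}), with the correct sign and magnitude.

Equation~(\ref{general}) also covers the cases solved earlier. In a symmetric (110) QW, $\bm a_x$ and $\bm S$ lie along the growth axis. The second term vanishes and $j_x=-Q_0(2-\nu)\beta_{zx}S_z$. With Eq.~(\ref{explicit}) this is the Onsager counterpart of Eq.~(30) of Ref.~\cite{GI}. For the amplitude $\sigma_z(\bm k\times\bm k')_z$ one has $\bm u=0$ and $\bm n\parallel z$, and $n^2$ is proportional to $q^2$ times the spectrum of the potential. The term quadratic in this amplitude is $j_x=-(e\tau_p/\hbar\tau_s')(2-\nu)\beta_{yx}S_y$, with $\nu$ and $\tau_s'$ now computed from $n^2$. A white-noise potential gives $\nu=4$, which reproduces Eq.~(15) of Ref.~\cite{Gorini}. For small-angle scattering $\nu=1$, so that this term has the opposite sign and, at the same $\tau_p/\tau_s'$, half the magnitude.

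We finally turn to optical orientation. Inter-subband absorption of circularly polarized light supplies spin to the thermalized $e1$ electrons at a rate $\bm G\propto\xi\,(\eta_{21}I/\hbar\omega)P_{circ}\,\hat{\bm e}_\parallel$~\cite{source}. Here $\eta_{21}$ is the absorbance, $I$ the intensity, $P_{circ}$ the helicity, $\hat{\bm e}_\parallel$ the in-plane part of the propagation direction, and $\xi$ accounts for spin flips during the return to $e1$. We take $\bm G$ as given and assume a single time $\tau_p$. In the steady state $S_l=\tau_{s,l}G_l$, where $\tau_{s,l}$ is the total lifetime of the component $S_l$. A fraction $p_l=\tau_{s,l}/\tau_s'$ of the spin is lost by spin-flip scattering and the rest by precession. Precession conserves $\bm k$ and changes the velocity $\hbar k_x/m^*+\beta_{yx}\sigma_y/\hbar$ only through the spin. Balancing this change against friction gives $j_x=-(2e\tau_p/\hbar)\beta_{yx}(1-p_y)G_y$, as in Refs.~\cite{Shen,Gorini}. (Ref.~\cite{GI} finds twice this coefficient for fast energy relaxation. The difference does not concern Eq.~(\ref{main}).) The total spin-galvanic photocurrent is
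\begin{align}
j_x&=\frac{2e\tau_p}{\hbar}\Big\{p_y\Big[\frac\nu2\beta_{BIA}+(3-\nu)\beta_{SIA}\Big]-(1-p_y)(\beta_{BIA}-\beta_{SIA})\Big\}G_y ,\nonumber\\
j_y&=\frac{2e\tau_p}{\hbar}\Big\{p_x\Big[\frac\nu2\beta_{BIA}-(3-\nu)\beta_{SIA}\Big]-(1-p_x)(\beta_{BIA}+\beta_{SIA})\Big\}G_x .
\label{photo}
\end{align}
This is the part of the signal that outlives the excitation and decays with the spin.

Equation~(\ref{photo}) has three consequences. First, the accepted anisotropy is recovered when precession dominates, $p_l\ll1$, as it commonly does in (001) GaAs QWs. The current is then not due to spin-flip scattering and lacks the small factor $\tau_s/\tau_s'$ of Ref.~\cite{source}. Second, at $\beta_{BIA}=\beta_{SIA}$ precession does not relax $S_x$, and $j_y=-(3e\tau_p/2\hbar)(2-\nu)\beta_{xy}G_x$. For short-range spin-flip scatterers the current along the axis of largest splitting therefore vanishes. Third, in a symmetric QW the current changes sign at $p_l=2/(2+\nu)$, so the position of this zero measures $\nu$. We have not included cubic spin-orbit terms, inelastic spin flips, or correlations between $v$ and the scalar potential. Such correlations arise from one-sided doping or from skew scattering by individual donors, and they add currents of the kind studied in Refs.~\cite{Golub,Huang,Korenev}. For this reason we do not attempt a fit to the data of Ref.~\cite{source}.

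In conclusion, we have expressed the spin-galvanic current due to a static random spin-orbit field through one response function, for arbitrary spin-independent scattering and interactions. In (001)-grown QWs the Rashba and Dresselhaus terms enter with different weights, which for weak scattering with a decreasing form factor have opposite signs. The spin-flip current then has an anisotropy opposite to that of the band splitting.

\begin{thebibliography}{99}

\bibitem{ILP} E.L.~Ivchenko, Yu.B.~Lyanda-Geller, and G.E.~Pikus, JETP Lett. {\bf 50}, 175 (1989).

\bibitem{Nature} S.D.~Ganichev \emph{et al.}, Nature {\bf 417}, 153 (2002).

\bibitem{source} S.D.~Ganichev \emph{et al.}, \emph{Spin-galvanic effect due to optical spin orientation}, arXiv:cond-mat/0303193.

\bibitem{review} E.L.~Ivchenko and S.D.~Ganichev, arXiv:1710.09223.

\bibitem{PRL04} S.D.~Ganichev \emph{et al.}, Phys. Rev. Lett. {\bf 92}, 256601 (2004).

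\bibitem{Shen} K.~Shen, G.~Vignale, and R.~Raimondi, Phys. Rev. Lett. {\bf 112}, 096601 (2014).

\bibitem{Gorini} C.~Gorini, A.~Maleki, K.~Shen, I.V.~Tokatly, G.~Vignale, and R.~Raimondi, Phys. Rev. B {\bf 95}, 205424 (2017); arXiv:1702.04887.

\bibitem{GI} L.E.~Golub and E.L.~Ivchenko, Phys. Rev. B {\bf 84}, 115303 (2011); arXiv:1107.1109.

\bibitem{Golub} L.E.~Golub, JETP Lett. {\bf 85}, 393 (2007); S.A.~Tarasenko, JETP Lett. {\bf 84}, 199 (2006).

\bibitem{Huang} C.~Huang, M.~Milletar\`\i, and M.A.~Cazalilla, arXiv:1706.01316.

\bibitem{Sherman} E.Ya.~Sherman, Appl. Phys. Lett. {\bf 82}, 209 (2003).

\bibitem{Korenev} V.L.~Korenev, Phys. Rev. B {\bf 74}, 041308 (2006).

\bibitem{Dugaev} V.K.~Dugaev, M.~Inglot, E.Ya.~Sherman, and J.~Barna\'s, Phys. Rev. B {\bf 82}, 121310 (2010); arXiv:1010.4900.

\bibitem{gauge} J.~Fr\"ohlich and U.M.~Studer, Rev. Mod. Phys. {\bf 65}, 733 (1993); I.L.~Aleiner and V.I.~Fal'ko, Phys. Rev. Lett. {\bf 87}, 256801 (2001); I.V.~Tokatly and E.Ya.~Sherman, Ann. Phys. (N.Y.) {\bf 325}, 1104 (2010).

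\bibitem{shift} V.I.~Belinicher, E.L.~Ivchenko, and B.I.~Sturman, Sov. Phys. JETP {\bf 56}, 359 (1982); N.A.~Sinitsyn, Q.~Niu, and A.H.~MacDonald, Phys. Rev. B {\bf 73}, 075318 (2006).

\end{thebibliography}

\end{document}
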